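\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dG}{d\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ntr}[1]{\|#1\|_{\mathrm{tr}}}
\newcommand{\nhs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\nsc}[1]{\|#1\|_{\mathrm{sc}}}

\title{A Short Derivation of the Mean-field Dynamics of Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the joint mean-field and semiclassical limit, fermions prepared near a
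suitable Slater determinant follow the Hartree-Fock equation. We give a short,
self-contained proof of this theorem of Benedikter, Porta and Schlein,
including its refined bounds in trace norm and for semiclassical observables.
After completing a square in the Hamiltonian, we obtain both refined bounds
from a single Gronwall inequality for the one-particle density. In an appendix
we lower the trace norm error from $N^{1/6}$ to the optimal order one.
\end{abstract}

\section{Introduction}

When $N$ fermions occupy a region of unit volume, the exclusion principle
forces their typical momenta to be at least of order $N^{1/3}$. Kinetic and
potential energy then balance in the Schr\"odinger equation
\begin{equation}\label{eq:schr}
i\hbar\partial_t\psi_{N,t}=\Big[\sum_{j=1}^N-\hbar^2\Delta_j
+\frac1N\sum_{i<j}^N V(x_i-x_j)\Big]\psi_{N,t},\qquad \hbar=N^{-1/3}.
\end{equation}
Suppose that $\psi_{N,0}$ is close to the Slater determinant associated with a
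projection $\omega_N$ of rank $N$. One wants to compare the one-particle
density $\gamma^{(1)}_{N,t}$ of $\psi_{N,t}$ with the solution of the
Hartree-Fock equation
\begin{equation}\label{eq:hf}
i\hbar\partial_t\omega_{N,t}=[h_t,\omega_{N,t}],\qquad
h_t=-\hbar^2\Delta+V*\rho_t-X_t,\qquad \omega_{N,0}=\omega_N,
\end{equation}
where $\rho_t(x)=N^{-1}\omega_{N,t}(x;x)$ and
$X_t(x;y)=N^{-1}V(x-y)\omega_{N,t}(x;y)$.

\medskip

The study of \eqref{eq:schr} began with the derivations of the Vlasov equation
in \cite{NS,Sp}. A comparison with the Hartree equation, for analytic
potentials and short times, followed in \cite{EESY}. Benedikter, Porta and
Schlein \cite{BPS} reached all times, assuming that the commutators of
$\omega_N$ with $e^{ip\cdot x}$ and with $\hbar\nabla$ have trace norm of order
$N\hbar$. Their main theorem contains four bounds on
$\gamma^{(1)}_{N,t}-\omega_{N,t}$. The two basic ones say that this difference
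is of order one in Hilbert-Schmidt norm and of order $N^{1/2}$ in trace norm.
The two refined ones hold for a smaller class of data. They give the order
$N^{1/6}$ in trace norm, and the order one against the observables
$e^{iq\cdot x+\hbar p\cdot\nabla}$.

\medskip

The basic bounds have since been revisited. Petrat and Pickl \cite{PP} obtained
them for $N$-particle data by the counting method of \cite{P}, without
Bogoliubov transformations. Benedikter and Desio \cite{BD} brought the proof of
the rate $N^{1/2}$ into the form of the coherent state method of \cite{RS}. The
refined bounds are the longer part of \cite{BPS}, and we know of no other proof
of them; the recent paper \cite{BBMN}, for instance, refers to \cite{BPS} for
the rate $N^{1/6}$. That proof constructs an auxiliary many-body evolution,
which conserves the number of excitations modulo four, and compares it with the
true evolution by a Duhamel expansion.

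\medskip

Here we prove all four bounds, with no auxiliary evolution, no time-dependent
Bogoliubov transformation and no normal ordering. We work with the centered
observables $F(A)=\dG(A)-\tr A\omega_N$. In the frame moving with the
Hartree-Fock flow, the generator of the dynamics is $(N\hbar)^{-1}$ times a
superposition of squares $F(\chi)^2$, plus an exchange term. On states with few
excitations, $F(A)$ has size at most $(N\hbar)^{1/2}\nsc{A}$, where
\begin{equation}\label{eq:scnorm}
\nsc{A}=\|A\|+(N\hbar)^{-1/2}\nhs{[A,\omega_N]}.
\end{equation}
The main observation is that this norm is submultiplicative. The term
$(N\hbar)^{-1}F(\chi)F([\chi,A])$ in the Heisenberg equation for $F(A)$ is
therefore of order $\nsc{A}$, and one application of Gronwall's lemma yields
both refined bounds. A second simplification concerns the propagation of the
commutator estimates. We replace the coupled system of \cite[Section 5]{BPS} by
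a single inequality, which compares $\omega_{N,t}$ with its Galilean
transforms.

\medskip

Several ingredients are borrowed, although we prove them again. The control of
the number of excitations through commutator estimates is the idea of
\cite{BPS}, and Section~\ref{sec:growth} is a condensed form of the estimates
in Lemmas 3.1 and 3.5 there. As in \cite{PP}, we count excitations directly on
the physical space. Decompositions of the potential into products are a
standard tool of Hartree-Fock theory \cite{Ba,BBPPT}. Golse and Paul \cite{GP}
wrote the first BBGKY equation as a quadratic equation for one-body observables
and estimated it in a dual norm, for factorized data. Phase space translations
are used to measure the regularity of projections in \cite{L}, and the
stability estimate that we apply to them resembles the one in
\cite[Appendix A]{BPS}.

\section{Fock space setting and main result}\label{sec:fock}

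Let $\cF=\bigoplus_{n\ge0}L^2_a(\bR^{3n})$ be the fermionic Fock space. The
creation and annihilation operators $a^*(f)$, $a(f)$ obey the canonical
anticommutation relations and have norm $\|f\|$. For an operator $A$ on
$L^2(\bR^3)$, we let $\dG(A)$ act as $\sum_{j=1}^nA^{(j)}$ on the $n$-particle
sector, and we put $\cN=\dG(1)$. Then
\[
\dG(|f\rangle\langle g|)=a^*(f)a(g),\qquad [\dG(A),\dG(B)]=\dG([A,B]).
\]
The one-particle density $\gamma$ of a unit vector $\psi$ is defined by
$\tr A\gamma=\langle\psi,\dG(A)\psi\rangle$. It satisfies $0\le\gamma\le1$.
Given a real and even potential $V$, the Hamiltonian $\cH_N$ acts on the
$n$-particle sector as
\[
\sum_{j=1}^n-\hbar^2\Delta_j+\frac1N\sum_{i<j}^nV(x_i-x_j),
\qquad \hbar=N^{-1/3}.
\]

For an orthogonal projection $\omega_N=\sum_{j=1}^N|f_j\rangle\langle f_j|$,
the particle-hole transformation $R_N$ (called $R_{\nu_N}$ in \cite{BPS}) is
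the unitary operator on $\cF$ determined, up to a phase, by
\begin{equation}\label{eq:R}
R_N^*a(f_j)R_N=a^*(f_j),\qquad R_N^*a(g)R_N=a(g)\quad\text{if }\omega_Ng=0.
\end{equation}
It maps the vacuum $\Omega$ to the Slater determinant of the $f_j$. We need it
only to describe the initial data.

\begin{thm}[{\cite[Theorem 2.1]{BPS}}]\label{thm:main}
Let $V\in L^1(\bR^3)$ satisfy $\int dk\,(1+|k|)^2|\widehat V(k)|<\infty$. Let
$\omega_N$ be orthogonal projections on $L^2(\bR^3)$ with $\tr\omega_N=N$ and
\begin{equation}\label{eq:sc}
\ntr{[e^{ip\cdot x},\omega_N]}\le CN\hbar(1+|p|)\quad\text{for all }p\in\bR^3,
\qquad \ntr{[\hbar\nabla,\omega_N]}\le CN\hbar.
\end{equation}
Let $\xi_N\in\cF$ be unit vectors with $\langle\xi_N,\cN\xi_N\rangle\le C$.
Write $\gamma^{(1)}_{N,t}$ for the one-particle density of
$e^{-i\cH_Nt/\hbar}R_N\xi_N$, and $\omega_{N,t}$ for the solution of
\eqref{eq:hf}. Then, with constants $K,c_1,c_2$ independent of $N$ and of
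$t\in\bR$,
\begin{align}
\nhs{\gamma^{(1)}_{N,t}-\omega_{N,t}}&\le K\exp(c_2\exp(c_1|t|)),
\label{eq:a}\\
\ntr{\gamma^{(1)}_{N,t}-\omega_{N,t}}&\le KN^{1/2}\exp(c_2\exp(c_1|t|)).
\label{eq:b}
\end{align}
If moreover $\dG(\omega_N)\xi_N=0$ and $\langle\xi_N,\cN^2\xi_N\rangle\le C$,
then also, for all $q,p\in\bR^3$,
\begin{align}
\ntr{\gamma^{(1)}_{N,t}-\omega_{N,t}}&\le KN^{1/6}\exp(c_2\exp(c_1|t|)),
\label{eq:c}\\
\big|\tr e^{iq\cdot x+\hbar p\cdot\nabla}(\gamma^{(1)}_{N,t}-\omega_{N,t})\big|
&\le K(1+|q|+|p|)^{1/2}\exp(c_2\exp(c_1|t|)).
\label{eq:d}
\end{align}
\end{thm}

{\it Remarks.}
\begin{itemize}
\item Equation \eqref{eq:hf} is understood in its integral form. The map
$\omega\mapsto V*\rho-X$ is linear and bounded from the trace class to the
bounded operators, so Picard iteration gives a unique solution, continuous in
trace norm (compare \cite{BDF}). It has the form
$\omega_{N,t}=U_t\omega_NU_t^*$, where $U_t$ is the unitary propagator with
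$i\hbar\partial_tU_t=h_tU_t$ and $U_0=1$. In particular its trace norm is
conserved, and it exists for all times.
\item The factor $N^{1/6}$ in \eqref{eq:c} can be removed, as was expected in
\cite{BPS}. We show this in Appendix~\ref{app}, which is not used in the proof
of Theorem~\ref{thm:main}.
\end{itemize}

From now on we drop the index $N$, write $\gamma_t=\gamma^{(1)}_{N,t}$, and set
\[
u=1-\omega,\qquad \Lambda=N\hbar=N^{2/3}\ge1.
\]
We take $t\ge0$, since negative times are treated in the same way. The symbol
$E(t)$ stands for a function of the form $K\exp(c_2\exp(c_1t))$. Like the
constants $C$ and $c$, it may change from line to line, and it depends only on
$V$ and on the constant in the hypotheses.

\medskip

The number of excitations, that is, of particles outside the Slater determinant
and of holes inside it, is
\[
\cM=\dG(u)+\big(N-\dG(\omega)\big).
\]
By \eqref{eq:R}, we have $R^*\cM R=\cN$ and $R^*(N-\dG(\omega))R=\dG(\omega)$.
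Since $N-\dG(\omega)=\sum_ja(f_j)a^*(f_j)$, the condition $\dG(\omega)\xi=0$
says that $\psi=R\xi$ has no holes:
\begin{equation}\label{eq:nohole}
a^*(f)\psi=0\qquad\text{for all }f\in\operatorname{ran}\omega.
\end{equation}

It is enough to consider, in place of $R\xi$, a unit vector $\psi$ with an
arbitrary but fixed number $n$ of particles. For such a vector we put
\[
\kappa_j=\langle\psi,(\cM+1)^j\psi\rangle\ge1,\qquad j=1,2.
\]
We will prove \eqref{eq:a}, \eqref{eq:b} with an extra factor $\kappa_1$ and,
assuming \eqref{eq:nohole}, we will prove \eqref{eq:c}, \eqref{eq:d} with an
extra factor $\kappa_2$. The constants will not depend on $n$ or $\psi$. The
theorem then follows by the triangle inequality. Indeed, $\cH$, $\cM$ and
$\dG(A)$ commute with $\cN$. Hence the density $\gamma_t$ and the moments
$\langle R\xi,(\cM+1)^jR\xi\rangle=\langle\xi,(\cN+1)^j\xi\rangle$ are convex
combinations, with the same weights, of those of the normalized $n$-particle
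components of $R\xi$. Each component inherits \eqref{eq:nohole}.

\medskip

Next we complete the square. We normalize the Fourier transform by
$V(x)=\int dk\,\widehat V(k)e^{ik\cdot x}$, and we set
$\chi_k(x)=\cos(k\cdot x-\pi/4)$ and $d\mu(k)=2\widehat V(k)dk$. Since
$\widehat V$ is real and even, and
$2\chi_k(x)\chi_k(y)=\cos k\cdot(x-y)+\sin k\cdot(x+y)$, we have
$V(x-y)=\int d\mu(k)\chi_k(x)\chi_k(y)$. Consequently, on the $n$-particle
sector,
\[
\cH-\dG(h_t)=\frac1N\int d\mu(k)\Big\{\frac12\dG(\chi_k)^2
-(\tr\chi_k\omega_t)\,\dG(\chi_k)+\dG(\chi_k\omega_t\chi_k)\Big\}
-\frac{nV(0)}{2N}.
\]
The terms in braces come from the interaction, from $V*\rho_t$ and from $X_t$.
Up to a real number, the first two add up to
$\frac12(\dG(\chi_k)-\tr\chi_k\omega_t)^2$. Define
\[
F(A)=\dG(A)-\tr A\omega,\qquad
w(\chi)=\tfrac12F(\chi)^2+\dG(\chi\omega\chi),\qquad
\chi_{k,t}=U_t^*\chi_kU_t.
\]
After multiplication by a time-dependent phase, the vector
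$\phi_t=(U_t^*)^{\otimes n}e^{-i\cH t/\hbar}\psi$ therefore solves
\begin{equation}\label{eq:fluct}
i\partial_t\phi_t=\frac1\Lambda\int d\mu(k)\,w(\chi_{k,t})\,\phi_t,
\qquad\phi_0=\psi.
\end{equation}
No domain questions arise. On the $n$-particle sector, $\cH$ and $\dG(h_t)$ are
bounded perturbations of the same kinetic energy, so \eqref{eq:fluct} can be
checked in the interaction picture, where all generators are bounded and
strongly continuous. We write
$\langle\,\cdot\,\rangle_t=\langle\phi_t,\cdot\,\phi_t\rangle$. For every
bounded operator $Q$ on this sector,
\begin{equation}\label{eq:heis}
\frac{d}{dt}\langle Q\rangle_t
=\frac1\Lambda\int d\mu(k)\,\big\langle i[w(\chi_{k,t}),Q]\big\rangle_t.
\end{equation}
We will use this formula with $Q=(\cM+1)^j$ and with $Q=F(A)$. The second
choice is relevant because $\phi_t$ has the one-particle density
$U_t^*\gamma_tU_t$, so that
\begin{equation}\label{eq:dual}
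\tr O(\gamma_t-\omega_t)=\langle F(U_t^*OU_t)\rangle_t
\end{equation}
for every bounded $O$ on $L^2(\bR^3)$.

\section{Bounds on the number of excitations}\label{sec:growth}

For a bounded operator $A$ on $L^2(\bR^3)$, let
\[
F_0(A)=F(\omega A\omega+uAu),\qquad b(A)=\dG(\omega Au).
\]
From $[\cM,\dG(A)]=-2\dG([\omega,A])$ we see that $F_0(A)$ commutes with $\cM$
and that $\cM b(A)=b(A)(\cM-2)$. If $A=A^*$, then $F(A)=F_0(A)+b(A)+b(A)^*$.
Note also that $\omega Au=[\omega,A]u$.

\begin{lem}\label{lem:F}
For every bounded $A$ and every $n$-particle vector $\zeta$,
\begin{equation}\label{eq:bbound}
\|b(A)\|\le\ntr{\omega Au},\qquad
\|b(A)\zeta\|\le\nhs{\omega Au}\,\|\cM^{1/2}\zeta\|,
\end{equation}
and $b(A)$ annihilates all vectors satisfying \eqref{eq:nohole}. If $A=A^*$,
then
\begin{equation}\label{eq:Fbound}
\pm F_0(A)\le\|A\|\,\cM,\qquad
\|F(A)\zeta\|\le3\Lambda^{1/2}\nsc{A}\,\|(\cM+1)\zeta\|.
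\end{equation}
\end{lem}

\begin{proof}
Take a singular value decomposition
$\omega Au=\sum_js_j|e_j\rangle\langle g_j|$, with orthonormal
$e_j\in\operatorname{ran}\omega$ and $g_j\in\operatorname{ran}u$. Then
\[
b(A)=\sum_js_j\,a^*(e_j)a(g_j)=-\sum_js_j\,a(g_j)a^*(e_j).
\]
The second expression vanishes on vectors without holes. The first gives
$\|b(A)\zeta\|\le\sum_js_j\|a(g_j)\zeta\|$. This implies \eqref{eq:bbound}, by
$\|a(g_j)\|=1$ and, respectively, by the Cauchy-Schwarz inequality with
$\sum_ja^*(g_j)a(g_j)\le\dG(u)\le\cM$.

For $A=A^*$, let $(v_j)$ be an orthonormal basis of $\operatorname{ran}\omega$
with $\omega Av_j=\lambda_jv_j$. The first bound in \eqref{eq:Fbound} follows
by comparing
\[
F_0(A)=\dG(uAu)-\sum_j\lambda_ja(v_j)a^*(v_j)\qquad\text{with}\qquad
\cM=\dG(u)+\sum_ja(v_j)a^*(v_j).
\]
Thus $F_0(A)$, $b(A)$ and $b(A)^*$ map the eigenspace $\{\cM=m\}$ into the
eigenspaces with eigenvalues $m$, $m-2$ and $m+2$, with norms at most $m\|A\|$,
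$\sqrt m\,\nhs{[A,\omega]}$ and, by taking adjoints,
$\sqrt{m+2}\,\nhs{[A,\omega]}$. This gives
$\|F(A)\zeta\|\le(\|A\|+3\nhs{[A,\omega]})\|(\cM+1)\zeta\|$, and hence the
second bound.
\end{proof}

The goal of this section is the following estimate.

\begin{thm}\label{thm:grow}
For $j=1,2$ we have $\langle(\cM+1)^j\rangle_t\le E(t)\kappa_j$.
\end{thm}

It rests on one property of the Hartree-Fock flow, which we prove in
Section~\ref{sec:comm}.

\begin{prp}\label{prp:comm}
For all $q,p\in\bR^3$,
\[
\ntr{[e^{iq\cdot x+\hbar p\cdot\nabla},\omega_t]}
\le C\Lambda(1+|q|+|p|)\,e^{ct}.
\]
\end{prp}

Since $[\chi_{k,t},\omega]=U_t^*[\chi_k,\omega_t]U_t$, the proposition and the
Leibniz rule show that the self-adjoint operator $\chi=\chi_{k,t}$ satisfies
\begin{equation}\label{eq:chi}
\|\chi\|\le1,\qquad \ntr{[\chi,\omega]}\le\Lambda\eta,\qquad
\ntr{[\chi\omega\chi,\omega]}\le2\Lambda\eta,
\end{equation}
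with $\eta=\eta_{k,t}=C(1+|k|)e^{ct}\ge1$. By the assumption on $V$,
\begin{equation}\label{eq:eta}
\int d|\mu|(k)\,\eta_{k,t}^{3/2}\le Ce^{ct}.
\end{equation}
We keep the abbreviations $\chi$ and $\eta$ in what follows.

\begin{proof}[Proof of Theorem \ref{thm:grow}]
Write $F(\chi)=F_0+b+b^*$. Up to terms commuting with $\cM$, the operator
$w(\chi)$ equals $T_2+T_4+T_2^*+T_4^*$, where
\[
T_2=\tfrac12(F_0b+bF_0)+b(\chi\omega\chi),\qquad T_4=\tfrac12b^2,
\]
and $T_r$ lowers $\cM$ by $r$. Let $P_m$ be the projection onto $\{\cM=m\}$. We
have $\nhs{\omega\chi u}^2\le\ntr{\omega\chi u}\le\Lambda\eta$. For $T_2$ we
use $\|F_0P_m\|\le m$ and the first bound in \eqref{eq:bbound}. For $T_4$ we
use the second bound twice. In both cases
\[
\|T_rP_m\|\le2\Lambda\eta\,(m+1).
\]
Since $(m+1)^j-(m+1-r)^j\le8(m+1)^{j-1}$ and $m+1\le5(m+1-r)$ for $m\ge r$, we
get
\[
\big|\langle[T_r,(\cM+1)^j]\rangle_t\big|
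\le16\Lambda\eta\sum_{m\ge r}(m+1)^j\,\|P_{m-r}\phi_t\|\,\|P_m\phi_t\|
\le C\Lambda\eta\,\langle(\cM+1)^j\rangle_t.
\]
The same bound holds for $T_r^*$, by complex conjugation. Now \eqref{eq:heis}
and \eqref{eq:eta} give
$\frac{d}{dt}\langle(\cM+1)^j\rangle_t\le Ce^{ct}\langle(\cM+1)^j\rangle_t$,
and the claim follows on integration.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: The bounds \eqref{eq:a} and \eqref{eq:b}.} Let
$\gamma=U_t^*\gamma_tU_t$. As in \cite{BPS2}, the inequality
$\gamma^2\le\gamma$ gives
\[
\nhs{\gamma_t-\omega_t}^2=\tr(\gamma^2-2\omega\gamma+\omega)
\le\tr(1-2\omega)\gamma+N=\langle\cM\rangle_t.
\]
If $A=A^*$ and $\|A\|\le1$, then $\nhs{\omega Au}\le N^{1/2}$. Taking the
supremum over these $A$, we obtain from \eqref{eq:dual} and Lemma~\ref{lem:F}
\[
\ntr{\gamma_t-\omega_t}=\sup_A|\langle F(A)\rangle_t|
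\le\langle\cM\rangle_t+2N^{1/2}\langle\cM\rangle_t^{1/2}.
\]
Both bounds, with the factor $\kappa_1$, now follow from
Theorem~\ref{thm:grow}.

\medskip

\emph{Step 2: A Gronwall inequality for the one-particle density.} Assume
\eqref{eq:nohole}, and set
\[
\theta(t)=\sup\big\{|\langle F(A)\rangle_t|\;:\;A=A^*,\ \nsc{A}\le1\big\}.
\]
This function is finite and continuous, since $\|F(A)\|\le(n+N)\|A\|$. We claim
that
\begin{equation}\label{eq:theta}
\theta(t)\le E(t)\kappa_2.
\end{equation}
By Lemma~\ref{lem:F} we have $b(A)\psi=0$, and so
$\theta(0)\le\langle\cM\rangle_0\le\kappa_2$.

Fix $A=A^*$ with $\nsc{A}\le1$, and introduce the self-adjoint operators
$B=i[\chi,A]$ and $B'=i[\chi\omega\chi,A]$. Since
$i[F(\chi),F(A)]=\dG(B)=F(B)+\tr B\omega$, we have
\begin{equation}\label{eq:key}
\big\langle i[w(\chi),F(A)]\big\rangle_t
=\Re\big\langle F(\chi)\phi_t,F(B)\phi_t\big\rangle
+(\tr B\omega)\langle F(\chi)\rangle_t
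+\langle F(B')\rangle_t+\tr B'\omega.
\end{equation}
The Leibniz rule $[A_1A_2,\omega]=A_1[A_2,\omega]+[A_1,\omega]A_2$ implies
$\nsc{A_1A_2}\le\nsc{A_1}\nsc{A_2}$. Moreover $\nsc{\omega}=1$, and
$\nhs{[\chi,\omega]}^2\le2\ntr{[\chi,\omega]}\le2\Lambda\eta$. Therefore
\begin{equation}\label{eq:norms}
\nsc{\chi}\le3\eta^{1/2},\qquad\nsc{B}\le6\eta^{1/2},\qquad\nsc{B'}\le18\eta.
\end{equation}
By cyclicity of the trace and \eqref{eq:chi},
\[
|\tr B\omega|=|\tr A[\omega,\chi]|\le\Lambda\eta,\qquad
|\tr B'\omega|=|\tr A[\omega,\chi\omega\chi]|\le2\Lambda\eta.
\]
We apply \eqref{eq:Fbound} to the first term on the right of \eqref{eq:key},
and the definition of $\theta$ to the second and third. The four terms are then
bounded, in order, by
\[
C\Lambda\eta\,\langle(\cM+1)^2\rangle_t,\qquad
3\Lambda\eta^{3/2}\theta(t),\qquad 18\eta\,\theta(t),\qquad 2\Lambda\eta.
\]
We insert this into \eqref{eq:heis}, integrate in time, and take the supremum
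over $A$. With \eqref{eq:eta} and Theorem~\ref{thm:grow} we find
\[
\theta(t)\le\kappa_2+C\int_0^tds\,e^{cs}\big(E(s)\kappa_2+\theta(s)\big),
\]
and Gronwall's lemma proves \eqref{eq:theta}.

\medskip

\emph{Step 3: The bounds \eqref{eq:c} and \eqref{eq:d}.} Let $O$ be bounded.
Since $\nsc{A^*}=\nsc{A}$, we can apply \eqref{eq:theta} to the real and
imaginary parts of $U_t^*OU_t$. By \eqref{eq:dual},
\[
\big|\tr O(\gamma_t-\omega_t)\big|
\le E(t)\kappa_2\Big(\|O\|+\Lambda^{-1/2}\nhs{[O,\omega_t]}\Big).
\]
Every $O$ satisfies $\nhs{[O,\omega_t]}\le2N^{1/2}\|O\|$, and
$(N/\Lambda)^{1/2}=N^{1/6}$. This gives \eqref{eq:c}. For
$O=e^{iq\cdot x+\hbar p\cdot\nabla}$, Proposition~\ref{prp:comm} yields
\[
\nhs{[O,\omega_t]}^2\le2\ntr{[O,\omega_t]}\le C\Lambda(1+|q|+|p|)e^{ct},
\]
which gives \eqref{eq:d}.
\end{proof}

\section{Propagation of the commutator bounds}\label{sec:comm}

Conjugation with $e^{iq\cdot x+\hbar p\cdot\nabla}$ is a translation in phase
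space. By Galilean invariance, the commutator in Proposition~\ref{prp:comm}
thus measures the distance between two solutions of the Hartree-Fock equation.
We estimate this distance directly.

\begin{proof}[Proof of Proposition \ref{prp:comm}]
For $z=(q,p)$, write $W_z=e^{iq\cdot x+\hbar p\cdot\nabla}$ and $|z|=|q|+|p|$.
We have to show that the continuous function
\[
\alpha(t)=\sup_z\frac{\ntr{[W_z,\omega_t]}}{1+|z|}
=\sup_z\frac{\ntr{W_z\omega_tW_z^*-\omega_t}}{1+|z|}
\]
is at most $C\Lambda e^{ct}$. Up to a phase, $W_z$ equals
$e^{iq\cdot x}e^{\hbar p\cdot\nabla}$. Integrating the derivative of
$e^{s\hbar p\cdot\nabla}\omega e^{-s\hbar p\cdot\nabla}$ over $0\le s\le1$, we
get $\ntr{[e^{\hbar p\cdot\nabla},\omega]}\le\ntr{[\hbar p\cdot\nabla,\omega]}$.
Hence \eqref{eq:sc} implies $\alpha(0)\le C\Lambda$.

Fix $t$ and $z$. For $0\le s\le t$, put $p_s=p+2(t-s)q$ and $z_s=(q,p_s)$. From
$e^{i\hbar s\Delta}xe^{-i\hbar s\Delta}=x+2i\hbar s\nabla$ we obtain
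$W_{z_s}=e^{i\hbar s\Delta}W_{z_0}e^{-i\hbar s\Delta}$. In the interaction
picture $W_{z_s}$ is thus constant, and so
$\omega'_s=W_{z_s}\omega_sW_{z_s}^*$ solves
\[
i\hbar\partial_s\omega'_s=[h'_s,\omega'_s],\qquad
h'_s=-\hbar^2\Delta+W_{z_s}(V*\rho_s-X_s)W_{z_s}^*.
\]
The difference $D_s=\omega'_s-\omega_s$ satisfies
$i\hbar\partial_sD_s=[h'_s,D_s]+[h'_s-h_s,\omega_s]$. The first term generates
a unitary conjugation, whence
\begin{equation}\label{eq:D}
\ntr{D_t}\le\ntr{D_0}+\frac1\hbar\int_0^tds\,\ntr{[h'_s-h_s,\omega_s]}.
\end{equation}
With $r_s(k)=N^{-1}\tr e^{-ik\cdot x}\omega_s$, which has modulus at most one,
\[
V*\rho_s-X_s=\int dk\,\widehat V(k)\Big\{r_s(k)e^{ik\cdot x}
-\frac1Ne^{ik\cdot x}\omega_se^{-ik\cdot x}\Big\}.
\]
Since $W_{z_s}e^{ik\cdot x}W_{z_s}^*=e^{i\hbar k\cdot p_s}e^{ik\cdot x}$, it
follows that
\[
h'_s-h_s=\int dk\,\widehat V(k)\Big\{r_s(k)\big(e^{i\hbar k\cdot p_s}-1\big)
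e^{ik\cdot x}-\frac1Ne^{ik\cdot x}D_se^{-ik\cdot x}\Big\}.
\]
By the definition of $\alpha$, and because $N^{-1}\le\hbar$,
\[
\begin{split}
\ntr{[h'_s-h_s,\omega_s]}
&\le\int dk\,|\widehat V(k)|\Big\{\hbar|k||p_s|(1+|k|)
+\frac2N(1+|z_s|)\Big\}\alpha(s)\\
&\le C\hbar(1+|z_s|)\alpha(s).
\end{split}
\]
We insert this into \eqref{eq:D}, together with
$\ntr{D_0}\le(1+|z_0|)\alpha(0)$ and $1+|z_s|\le e^{2(t-s)}(1+|z|)$. Dividing
by $1+|z|$ and taking the supremum over $z$, we arrive at
\[
e^{-2t}\alpha(t)\le\alpha(0)+C\int_0^tds\,e^{-2s}\alpha(s).
\]
By Gronwall's lemma, $\alpha(t)\le\alpha(0)e^{(2+C)t}$.
\end{proof}

\appendix

\section{The optimal rate in trace norm}\label{app}

The proof of Theorem~\ref{thm:main} is complete. We add that the same tools
remove the factor $N^{1/6}$ from \eqref{eq:c}. The resulting order is optimal,
because $\xi=a^*(g)\Omega$, with $\omega g=0$ and $\|g\|=1$, gives
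$\gamma_0-\omega=|g\rangle\langle g|$.

\begin{prp}
Under the hypotheses of \eqref{eq:c}, there are constants $K,c_1,c_2$ such
that, for all $N$ and $t$,
\[
\ntr{\gamma^{(1)}_{N,t}-\omega_{N,t}}\le K\exp(c_2\exp(c_1|t|)).
\]
\end{prp}

\begin{proof}
Again we take an $n$-particle unit vector $\psi$ satisfying \eqref{eq:nohole}.
By \eqref{eq:dual}, \eqref{eq:Fbound} and Theorem~\ref{thm:grow}, it suffices
to show that $|\langle b(A)\rangle_t|\le E(t)\kappa_2$ whenever $\|A\|\le1$.

\medskip

\emph{Step 1: The commutator of $b(A)$ with $w(\chi)$.} For bounded $A$ and
$Y$,
\begin{equation}\label{eq:split}
[\omega Au,Y]=\omega A_Yu+D_Y,\qquad A_Y=AuY-Y\omega A,\qquad
D_Y=\omega AuY\omega-uY\omega Au.
\end{equation}
Here $\|A_Y\|,\|D_Y\|\le2\|A\|\|Y\|$ and
$\ntr{D_Y}\le2\|A\|\ntr{[Y,\omega]}$, and $D_Y$ commutes with $\omega$. Now let
$\|A\|\le1$ and $\tau=\tr D_\chi\omega$, so that $|\tau|\le2\Lambda\eta$. Then
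$[b(A),F(\chi)]=b(A_\chi)+\tau+F(D_\chi)$, and therefore
\begin{equation}\label{eq:bw}
[b(A),w(\chi)]=F(\chi)\big(b(A_\chi)+\tau\big)+\cR,\qquad
\cR=F(\chi)F(D_\chi)+\dG(G),
\end{equation}
with $G=\frac12[[\omega Au,\chi],\chi]+[\omega Au,\chi\omega\chi]$. We claim
that
\begin{equation}\label{eq:rem}
\|\cR\zeta\|\le C\Lambda\eta\,\|(\cM+1)\zeta\|.
\end{equation}
We use the bound $\|\dG(D)\|\le\ntr{D}$, which follows from the singular value
decomposition, and the following consequence of Lemma~\ref{lem:F}:
\begin{equation}\label{eq:Fchi}
\|F(\chi)\zeta\|\le\|\cM\zeta\|+2\Lambda\eta\|\zeta\|.
\end{equation}
The operator $F(D_\chi)=F_0(D_\chi)$ commutes with $\cM$ and has norm at most
$4\Lambda\eta$. Applying \eqref{eq:Fbound} to the real and imaginary parts of
$D_\chi$, we also find $\|F(D_\chi)\zeta\|\le4\|\cM\zeta\|$. So \eqref{eq:Fchi}
gives $\|F(\chi)F(D_\chi)\zeta\|\le12\Lambda\eta\|\cM\zeta\|$. Next, repeated
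use of \eqref{eq:split} and \eqref{eq:chi} shows that $G=\omega A'u+D'$, with
$\|A'\|\le C$ and $\ntr{D'}\le C\Lambda\eta$. By \eqref{eq:bbound},
$\|\dG(G)\zeta\|\le CN^{1/2}\|\cM^{1/2}\zeta\|+C\Lambda\eta\|\zeta\|$. Since
$N^{1/2}\le\Lambda$, this proves \eqref{eq:rem}.

\medskip

\emph{Step 2: The norm of $b(A)\phi_t$.} Let
$\beta(t)=\sup_{\|A\|\le1}\|b(A)\phi_t\|$. We have $b(A)\psi=0$, and the
generator in \eqref{eq:fluct} is self-adjoint. Hence
\[
\|b(A)\phi_t\|\le\frac1\Lambda\int_0^tds\int d|\mu|(k)\,
\big\|[b(A),w(\chi_{k,s})]\phi_s\big\|.
\]
From \eqref{eq:Fchi}, $\cM b(A_\chi)=b(A_\chi)(\cM-2)$ and
$\|b(A_\chi)\|\le2N=2\Lambda^{3/2}$, we get
\[
\|F(\chi)b(A_\chi)\phi_s\|\le4\Lambda^{3/2}\|(\cM+1)\phi_s\|
+4\Lambda\eta\,\beta(s).
\]
By \eqref{eq:Fbound} and \eqref{eq:norms},
$\|\tau F(\chi)\phi_s\|\le C(\Lambda\eta)^{3/2}\|(\cM+1)\phi_s\|$. Together
with \eqref{eq:bw}, \eqref{eq:rem} and \eqref{eq:eta}, this yields
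\[
\beta(t)\le C\int_0^tds\,e^{cs}\Big(\Lambda^{1/2}\|(\cM+1)\phi_s\|
+\beta(s)\Big).
\]
Theorem~\ref{thm:grow} and Gronwall's lemma give
$\beta(t)\le E(t)(\Lambda\kappa_2)^{1/2}$.

\medskip

\emph{Step 3: The expectation of $b(A)$.} We take the expectation of
\eqref{eq:bw} and use Step 2, \eqref{eq:Fbound}, \eqref{eq:theta},
\eqref{eq:norms} and \eqref{eq:rem}:
\[
\big|\langle[b(A),w(\chi)]\rangle_t\big|
\le2\beta(t)\|F(\chi)\phi_t\|+|\tau|\,\nsc{\chi}\,\theta(t)+\|\cR\phi_t\|
\le E(t)\Lambda\eta^{3/2}\kappa_2.
\]
Since $\langle b(A)\rangle_0=0$, the claim follows by integrating
\eqref{eq:heis} and using \eqref{eq:eta}.
\end{proof}

\end{document}
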